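\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\ad}{\mathsf{ad}}

\title[$\HH^1$ for cluster-tilted algebras]{The first Hochschild cohomology
group of a cluster-tilted algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a tilted algebra, $E=\Ext^2_C(DC,C)$, and $B=C\ltimes E$ the associated
cluster-tilted algebra. Assem, Bustamante, Igusa and Schiffler proved that $\HH^1(B)$
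maps onto $\HH^1(C)$ with kernel $\HH^1(B,E)$. We give a short proof, in which a
derivation of $C$ is extended to $B$ by resolving $DC$ over an Ore extension. The proof
is valid for every finite dimensional algebra of global dimension at most two, over any
field.
\end{abstract}

\section*{Introduction}

This note gives a short proof of the exact sequence which relates the first Hochschild
cohomology group of a cluster-tilted algebra to that of a tilted algebra.

Cluster-tilted algebras were defined in \cite{BMR07} and, for type $\mathbb A$, in
\cite{CCS06}. By \cite{ABS08}, they are exactly the trivial extensions $B=C\ltimes E$ in
which $C$ is tilted and $E=\Ext^2_C(DC,C)$. Restricting a derivation of $B$ to $C$ and
projecting its values to $C$ defines a map $\varphi\colon\HH^1(B)\to\HH^1(C)$. This map
was studied in \cite{AR09} for $B$ schurian, and in \cite{ARS15} for $B$ tame or $C$
constricted. Assem, Bustamante, Igusa and Schiffler \cite[3.5]{ABIS13} then showed, for
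every tilted algebra over an algebraically closed field, that $\varphi$ is surjective with
kernel $\HH^1(B,E)$. They extend a derivation to the new arrows of $B$, and analyse the
cyclic derivatives of the potential to see that the relations are preserved.

A second proof, valid for triangular algebras of global dimension at most two, is due to
Assem, Gatica, Schiffler and Taillefer \cite[Theorem B]{AGST16}; see also \cite{AGS17}.
It derives a criterion for surjectivity from the decomposition of the Hochschild complex
of $B$ found in \cite{CMRS03}, and verifies this criterion, for arbitrary $C$, by a
computation with cochains. Both proofs use the triangularity of $C$ to find the kernel.

We prove the following statement. It contains the two results above, since tilted algebras
have global dimension at most two.

\begin{Thm}
Let $\K$ be a field and $C$ a finite dimensional $\K$-algebra of global dimension at most
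two, for instance a tilted algebra. Put $E=\Ext^2_C(DC,C)$ and $B=C\ltimes E$. Then the
sequence of vector spaces
$$0\longrightarrow \HH^1(B,E)\stackrel{\iota}{\longrightarrow}\HH^1(B)
\stackrel{\varphi}{\longrightarrow}\HH^1(C)\longrightarrow 0$$
is exact.
\end{Thm}

The proof needs neither the quiver of $B$ nor the Hochschild complex. For the kernel, we
dualise a projective resolution of $DC$ twice and apply the snake lemma. For the
surjectivity, we note that a derivation of $C$ extends to $B$ as soon as $E$ is a module
over a certain Ore extension $\Lambda$ of the enveloping algebra of $C$. Now $DC$ is a
$\Lambda$-module and $\Lambda$ is free over $C$. So we may compute $E$ from a free
$\Lambda$-resolution of $DC$, and then $E$ is a $\Lambda$-module by construction. There
is no formula for the extended derivation to be found or checked.

The tools are known. Our $\Lambda$-modules are the equivariant bimodules for the Hopf
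algebra $\K[t]$, and the device of treating equivariant bimodules as modules over a single
algebra, in order to let a Hopf algebra act on extension groups, is borrowed from the
study of Hopf actions \cite{Kay07,LM19}. The contribution of this note is to show that it
replaces the computations in \cite{ABIS13,AGST16}.

Section 1 fixes the notation. Left exactness is proved in section 2 and the surjectivity
of $\varphi$ in section 3. Section 4 contains an example which is not triangular.

\section{Preliminaries}

\subsection{Cluster-tilted algebras}\label{sub:E}
A \emph{tilted} algebra is the endomorphism algebra of a tilting module over a finite
dimensional hereditary algebra. Its global dimension is at most two
\cite[VIII.3.2]{ASS06}, and we use no other property of it. From now on, $C$ is any finite
dimensional $\K$-algebra of global dimension at most two. Unless otherwise stated,
$C$-modules are right modules, possibly of infinite dimension, and bimodules are
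$C$-$C$-bimodules, that is, left modules over $C^e=C\otimes_\K C^{op}$.

The space $DC=\Hom_\K(C,\K)$ is a bimodule, with $(aub)(c)=u(bca)$. For a $C$-module $X$,
we write $X^*$ for the left $C$-module $\Hom_C(X,C)$. If $X$ is a bimodule, then so is
$X^*$, with $(afb)(x)=af(bx)$.

Given any projective resolution $P_\bullet$ of the $C$-module $DC$, the left $C$-module
$E=\Ext^2_C(DC,C)$ is $\mathsf H^2(P_\bullet^*)$. An element $b\in C$ acts on $E$ on the
right by composition with any chain endomorphism of $P_\bullet$ lifting the map
$u\mapsto bu$ of $DC$. In particular, if $P_\bullet\to DC$ is a resolution by bimodules
which are projective as right modules, then left multiplication by $b$ is such a lifting,
and so $E=\mathsf H^2(P_\bullet^*)$ as bimodules.

The algebra $B=C\ltimes E$ is the space $C\oplus E$ with the product
$(c+e)(c'+e')=cc'+(ce'+ec')$. The projection $p\colon B\to C$ is a morphism of algebras
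with kernel $E$.

\subsection{Hochschild cohomology}
For an algebra $A$ and an $A$-$A$-bimodule $X$, let $\Der(A,X)$ be the space of
$\K$-linear maps $d\colon A\to X$ with $d(aa')=d(a)a'+ad(a')$. The group $\HH^1(A,X)$ is
the cokernel of
$$\ad\colon X\longrightarrow\Der(A,X),\qquad \ad(x)(a)=xa-ax,$$
see \cite{Hap89}. When $X=A$ we write $\Der(A)$ and $\HH^1(A)$, and the kernel of $\ad$ is
the centre $Z(A)$.

Because $p$ is a morphism of algebras which is the identity on $C$, the rule
$\rho(d)=pd|_C$ defines a map $\rho\colon\Der(B)\to\Der(C)$, and
$\rho(\ad(b))=\ad(p(b))$ for $b\in B$. The map $\varphi$ is induced by $\rho$, and $\iota$
is induced by the inclusion of $E$ in $B$.

\subsection{Ore extensions}\label{sub:Ore}
Let $R$ be a $\K$-algebra and $\partial\in\Der(R)$. The \emph{Ore extension}
$R[t;\partial]$ is the $\K$-algebra generated by $R$ and an element $t$, subject to
$tr=rt+\partial(r)$ for all $r\in R$. It is a free left $R$-module with basis
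$1,t,t^2,\ldots$, see \cite[Chapter 2]{GW04}.

\section{A left exact sequence}

We need two properties of $E$. The first is a standard fact about the transpose of a
module of projective dimension at most one (compare \cite[IV.2.7]{ASS06}), and the second
is the usual centrality of extension groups. We prove both.

\begin{lem}\label{lem:E}
\begin{enumerate}[$a)$]
\item Every morphism of left $C$-modules $E\to C$ is zero.
\item We have $ze=ez$ for all $z\in Z(C)$ and $e\in E$. Hence $Z(C)\subseteq Z(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a resolution $0\to P_2\stackrel{g}{\to}P_1\to P_0\to DC\to0$ by finitely generated
projective $C$-modules. It gives an exact sequence of left $C$-modules
$P_1^*\stackrel{g^*}{\to}P_2^*\to E\to0$.

$a)$ Apply $\Hom_{C^{op}}(-,C)$ to this sequence. Since finitely generated projective
modules are reflexive, we find that $\Hom_{C^{op}}(E,C)$ is isomorphic to the kernel of
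$g$, which is zero.

$b)$ We have $zu=uz$ for $u\in DC$. Right multiplication by $z$ is therefore a chain
endomorphism of $P_\bullet$ lifting $u\mapsto zu$. If $e$ is the class of $f\in P_2^*$,
then $ez$ is the class of $x\mapsto f(xz)=zf(x)$, so that $ez=ze$.
\end{proof}

In the next proof, the idea of restricting $pd$ to $E$ comes from
\cite[section 2]{ABIS13}.

\begin{cor}\label{cor:left}
The sequence $0\to\HH^1(B,E)\stackrel{\iota}{\to}\HH^1(B)\stackrel{\varphi}{\to}\HH^1(C)$
is exact.
\end{cor}

\begin{proof}
Let $d\in\Der(B)$. For $c\in C$ and $e\in E$ we have $d(c)e\in E$, hence
$pd(ce)=c\,pd(e)$. By Lemma \ref{lem:E} $a)$, the map $pd$ vanishes on $E$. Thus
$\rho(d)=0$ if and only if $pd=0$, that is, if and only if $d$ takes its values in $E$. So
the commutative diagram
$$\xymatrix{
0\ar[r]&E\ar[r]\ar[d]^{\ad}&B\ar[r]^{p}\ar[d]^{\ad}&C\ar[r]\ar[d]^{\ad}&0\\
0\ar[r]&\Der(B,E)\ar[r]&\Der(B)\ar[r]^{\rho}&\Der(C)&}$$
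has exact rows. The snake lemma yields the exact sequence
$$Z(B)\stackrel{p}{\longrightarrow}Z(C)\longrightarrow\HH^1(B,E)
\stackrel{\iota}{\longrightarrow}\HH^1(B)\stackrel{\varphi}{\longrightarrow}\HH^1(C).$$
Its first map is surjective by Lemma \ref{lem:E} $b)$, hence $\iota$ is injective.
\end{proof}

\section{The surjectivity of $\varphi$}

Fix $\delta\in\Der(C)$. The formula
$\partial(a\otimes b)=\delta(a)\otimes b+a\otimes\delta(b)$ defines a derivation of $C^e$,
and we put $\Lambda=C^e[t;\partial]$. A left $\Lambda$-module is then a bimodule $X$
together with a $\K$-linear map $t\colon X\to X$ such that
\begin{equation}\label{eq:t}
t(axb)=\delta(a)\,x\,b+a\,t(x)\,b+a\,x\,\delta(b)\qquad(a,b\in C,\ x\in X).
\end{equation}
The morphisms of $\Lambda$-modules are the morphisms of bimodules which commute with $t$.
Up to sign, \eqref{eq:t} is the pair of conditions (C1), (C2) of
\cite[Corollary 3.6]{AGST16}. In what follows, a structure of $\Lambda$-module on a
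bimodule always extends the given bimodule structure.

\begin{lem}\label{lem:dual}
\begin{enumerate}[$a)$]
\item The bimodule $DC$ is a $\Lambda$-module, with $t(u)=-u\circ\delta$.
\item If $X$ is a $\Lambda$-module, then so is $X^*$, with $t(f)=\delta\circ f-f\circ t$.
If $g\colon Y\to X$ is a morphism of $\Lambda$-modules, then so is
$g^*\colon X^*\to Y^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b,c\in C$.

$a)$ The Leibniz rule gives
$$t(aub)(c)=-u(b\,\delta(c)\,a)=u(bc\,\delta(a))-u(\delta(bca))+u(\delta(b)\,ca),$$
and these three terms are the values at $c$ of $\delta(a)ub$, $a\,t(u)\,b$ and
$au\,\delta(b)$.

$b)$ The map $t(f)$ belongs to $X^*$, because
$$t(f)(xc)=\delta(f(x)c)-f\big(t(x)c+x\delta(c)\big)=t(f)(x)\,c.$$
Since $b\,t(x)=t(bx)-\delta(b)x$, we have
$$t(afb)(x)=\delta(af(bx))-af(b\,t(x))=\delta(a)f(bx)+a\,t(f)(bx)+af(\delta(b)x),$$
which is \eqref{eq:t} for $X^*$. Finally, $gt=tg$ implies $t(fg)=\delta fg-ftg=t(f)g$.
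\end{proof}

\begin{lem}\label{lem:key}
The bimodule $E$ admits a structure of $\Lambda$-module.
\end{lem}

\begin{proof}
Let $P_\bullet$ be a free resolution of the $\Lambda$-module $DC$. By \ref{sub:Ore}, each
$P_i$ is a free $C^e$-module, hence a free right $C$-module. By \ref{sub:E}, we have
$E=\mathsf H^2(P_\bullet^*)$ as bimodules. But $P_\bullet^*$ is a complex of
$\Lambda$-modules, by Lemma \ref{lem:dual} $b)$, so its cohomology groups are
$\Lambda$-modules.
\end{proof}

We can now conclude.

\begin{thm}\label{thm:main}
The sequence
$$0\longrightarrow \HH^1(B,E)\stackrel{\iota}{\longrightarrow}\HH^1(B)
\stackrel{\varphi}{\longrightarrow}\HH^1(C)\longrightarrow 0$$
is exact.
\end{thm}

\begin{proof}
In view of Corollary \ref{cor:left}, it suffices to show that every $\delta\in\Der(C)$
lies in the image of $\rho$. Let $t\colon E\to E$ be given by Lemma \ref{lem:key}, and
define $d\colon B\to B$ by $d(c+e)=\delta(c)+t(e)$. The Leibniz rule for $d$ holds on
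$C\times C$ because $\delta$ is a derivation. It holds on $C\times E$ and on $E\times C$
by \eqref{eq:t}, and on $E\times E$ because $E^2=0$ and $d(E)\subseteq E$. Thus
$d\in\Der(B)$, and $\rho(d)=\delta$.
\end{proof}

\begin{rem}
The bound on the global dimension was used only to choose the resolution in Lemma
\ref{lem:E}. The same proof thus gives the theorem for $E=\Ext^m_C(DC,C)$ whenever
$m\geqslant1$ and the $C$-module $DC$ has projective dimension at most $m$.
\end{rem}

\section{An example}

Let $C$ be given by two arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$, bound by
$\alpha\beta=0$, where paths are composed from left to right. This algebra has global
dimension two and is not triangular. The injective module $D(Ce_2)\simeq e_2C$ is
projective, and the other indecomposable injective has the resolution
$$0\longrightarrow e_1C\xrightarrow{\ \beta\cdot\ }e_2C
\xrightarrow{\ \beta\alpha\cdot\ }e_2C\longrightarrow D(Ce_1)\longrightarrow0.$$
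Hence $E\simeq Ce_1/C\beta$ is one dimensional, and $B$ is obtained by adding a loop
$\gamma$ at $1$, with $\gamma^2=\gamma\alpha=\beta\gamma=0$. Here the new arrow $\gamma$
is parallel to the nonzero path $e_1$ of $C$, so the argument of \cite{ABIS13} for the
kernel does not apply.

Modulo inner derivations, we may assume that a derivation vanishes on $e_1$ and $e_2$.
The derivations of $B$ with this property are given by
$$\alpha\mapsto\lambda\alpha,\qquad\beta\mapsto\mu\beta,\qquad\gamma\mapsto\nu\gamma
\qquad(\lambda,\mu,\nu\in\K),$$
and the inner ones among them are the multiples of $\ad(e_1)$, for which
$(\lambda,\mu,\nu)=(1,-1,0)$. Thus $(\lambda+\mu,\nu)$ are coordinates on $\HH^1(B)$. In
the same way, $\lambda+\mu$ is a coordinate on $\HH^1(C)$ and $\nu$ is one on
$\HH^1(B,E)$. The sequence of Theorem \ref{thm:main} is $0\to\K\to\K^2\to\K\to0$.

\begin{thebibliography}{99}

\bibitem{ABS08} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as
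trivial extensions, \emph{Bull. Lond. Math. Soc.} 40 (2008), 151--162.

\bibitem{ABIS13} I. Assem, J. C. Bustamante, K. Igusa and R. Schiffler, The first
Hochschild cohomology group of a cluster-tilted algebra revisited, \emph{Internat. J.
Algebra Comput.} 23 (2013), 729--744; arXiv:1209.2146.

\bibitem{AGS17} I. Assem, M. A. Gatica and R. Schiffler, Hochschild cohomology of partial
relation extensions, arXiv:1711.11104.

\bibitem{AGST16} I. Assem, M. A. Gatica, R. Schiffler and R. Taillefer, Hochschild
cohomology of relation extension algebras, \emph{J. Pure Appl. Algebra} 220 (2016),
2471--2499; arXiv:1507.06142.

\bibitem{AR09} I. Assem and M. J. Redondo, The first Hochschild cohomology group of a
schurian cluster-tilted algebra, \emph{Manuscripta Math.} 128 (2009), 373--388.

\bibitem{ARS15} I. Assem, M. J. Redondo and R. Schiffler, On the first Hochschild
cohomology group of a cluster-tilted algebra, \emph{Algebr. Represent. Theory} 18 (2015),
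1547--1576.

\bibitem{ASS06} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the
representation theory of associative algebras, Vol. 1}, London Math. Soc. Student Texts
65, Cambridge University Press, 2006.

\bibitem{BMR07} A. B. Buan, R. Marsh and I. Reiten, Cluster-tilted algebras, \emph{Trans.
Amer. Math. Soc.} 359 (2007), 323--332.

\bibitem{CCS06} P. Caldero, F. Chapoton and R. Schiffler, Quivers with relations arising
from clusters ($A_n$ case), \emph{Trans. Amer. Math. Soc.} 358 (2006), 1347--1364.

\bibitem{CMRS03} C. Cibils, E. Marcos, M. J. Redondo and A. Solotar, Cohomology of split
algebras and of trivial extensions, \emph{Glasg. Math. J.} 45 (2003), 21--40.

\bibitem{GW04} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to
noncommutative Noetherian rings}, second edition, London Math. Soc. Student Texts 61,
Cambridge University Press, 2004.

\bibitem{Hap89} D. Happel, Hochschild cohomology of finite-dimensional algebras,
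\emph{Lecture Notes in Math.} 1404, Springer, 1989, 108--126.

\bibitem{Kay07} A. Kaygun, Hopf--Hochschild (co)homology of module algebras,
\emph{Homology Homotopy Appl.} 9 (2007), 451--472.

\bibitem{LM19} P. Le Meur, Smash products of Calabi--Yau algebras by Hopf algebras,
\emph{J. Noncommut. Geom.} 13 (2019), 887--961; arXiv:1512.01045.

\end{thebibliography}
\end{document}
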